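\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\bPhi}{\bar\Phi}

\begin{document}

\title{Liesegang patterns: Exact spacing law for a partially dissociated
invading electrolyte}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spacing of Liesegang bands is calculated for an invading electrolyte with
an arbitrary dissociation constant $K_d$. We treat the nucleation-and-growth
and the induced sol-coagulation theories, with fast reactions and thin absorbing
bands. We prove that the band positions obey $x_n\simeq Q(1+p)^n$ for all
parameter values at which bands form, and we obtain one exact equation for $p$
that covers both theories. When the molecule and its ions diffuse at the same
rate, $p$ is independent of $K_d$ in the first theory. In the second it decreases
with $K_d$ and diverges at a nonzero value $K_c$, below which there is no
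pattern. The $K_d^{-1/2}$ law that has been proposed as universal holds in
neither.
\end{abstract}

\maketitle

\section{Introduction}

When a concentrated electrolyte $A$ diffuses into a gel containing a second
electrolyte $B$, the insoluble product of their reaction is often deposited as a
row of separate bands \cite{Liesegang}. Let the $n$-th band appear at time
$t_n$, at a distance $x_n$ from the gel surface. Regular patterns satisfy the
{\em time law} $x_n\sim\sqrt{t_n}$ and the {\em spacing law} \cite{Jab}
\begin{equation}
x_n\simeq Q\,(1+p)^n\qquad(n\to\infty),
\label{spacing}
\end{equation}
where $1+p$ is the {\em spacing coefficient}. Its measured dependence on the
concentration $a_0$ of the outer electrolyte is summarized by the
Matalon-Packter law \cite{MP},
\begin{equation}
1+p=Q_1+Q_2/a_0 ,
\label{MP}
\end{equation}
with $Q_1$ and $Q_2$ depending on the concentration $b_0$ of the inner one.

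Most explanations of these laws combine a diffusive front with a precipitation
threshold. Since the work of Wagner and Prager \cite{Wagner} it has been
customary to treat the existing bands as thin sinks. In this setting Antal {\em
et al.} \cite{Antal} estimated $p$ for the {\em nucleation-and-growth} theory
\cite{Dee} and for the {\em induced sol-coagulation} theory \cite{Dhar}. They
approximated the concentration profiles by straight lines and obtained two
different formulas. They left open the problem of connecting the two.

Other models have been studied as well. For spinodal decomposition behind the
front, $p$ has been obtained numerically \cite{Spinodal,Unger}. Foard and Wagner
\cite{Foard} derived a formula for $p$ for a phase-separation front, assuming no
diffusion ahead of the front and a quasistationary nucleation rule. Mathematical
work has centered on the Keller-Rubinow model, in which the precipitation rate
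is finite \cite{KR,HHMO,DHO}. There the bands shrink to the grid size in
numerical solutions unless the model is regularized \cite{Duley}, and in a
simplified version the band sequence provably breaks down at a finite distance
\cite{DO}. For the two theories considered here we know of no proof that
$x_{n+1}/x_n$ converges, and of no exact equation for its limit. The difficulty
is that each band depends on the depletion caused by all the earlier ones.

A further question arises if the outer electrolyte is a weak base,
$A\rightleftharpoons A^++\bar A$, of which only the ion $\bar A=OH^-$ reacts.
In equilibrium the concentrations satisfy
\begin{equation}
a_+\bar a=K_d\,a ,\qquad pK_b=-\log_{10}(K_d/e_0),\qquad e_0=1\ {\rm mol/dm^3}.
\label{mass}
\end{equation}
Chopard, Droz, Magnin, R\'acz and Zr\'{\i}nyi \cite{Chopard} found experimentally
that $p$ decreases with $K_d$. To explain this they replaced $a_0$ in
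Eq.~(\ref{MP}) by the ion concentration of the reservoir,
$\bar a_0\approx\sqrt{a_0K_d}$. The result,
\begin{equation}
1+p=Q_1+\frac{Q_2}{\sqrt{a_0e_0}}\,10^{pK_b/2},
\label{old}
\end{equation}
was claimed for every theory that yields Eq.~(\ref{MP}). The replacement omits
two effects. The undissociated molecules also diffuse, and they release ions
wherever ions are consumed. (This role of ammonia is used in the simulations of
Ref.~\cite{AlGhoul}.) In addition, the cations left over by the reaction suppress
further dissociation.

Our goal is to calculate $p(K_d)$ with both effects included, without assuming
Eq.~(\ref{spacing}) or Eq.~(\ref{MP}) and without approximating the profiles.
We shall prove the spacing law for both theories and show that $p$ is the unique
root of one equation, Eq.~(\ref{main}), which contains only two combinations of
the parameters.

Section~II recalls the experiment. In Sec.~III we define the model, solve for
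the reaction front, prove the spacing law, and extract the dependence on $K_d$.
A comparison with the published data closes that section, and Sec.~IV lists the
results and their limits.

\section{Experimental setting}

We use the measurements of Ref.~\cite{Chopard}. Seven bases were allowed to
diffuse into a polyvinylalcohol gel containing $MgCl_2$ at $b_0=0.05\,e_0$. The
outer solution was renewed continuously so that $a_0=7e_0$. The precipitate is
$Mg(OH)_2$, so each ion of the inner electrolyte consumes $\nu=2$ ions $\bar A$.
The measured spacing coefficients are reproduced in Table~I.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
Outer electrolyte & $pK_b$ & $1+p$, measured & $1+p$, Eq.~(\ref{fit})\\
\hline\hline
$NH_4OH$ & 4.75 & $1.76\pm0.05$ & no bands\\
2-butylamine & 3.44 & $1.13\pm0.01$ & 1.128\\
i-propylamine & 3.40 & $1.110\pm0.005$ & 1.115\\
1,2-ethyldiamine & 3.29 & $1.09\pm0.01$ & 1.087\\
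1-butylamine & 3.23 & $1.09\pm0.01$ & 1.076\\
piperidine & 2.88 & $1.043\pm0.004$ & 1.041\\
$NaOH$ & $-\infty$ & $1.00\pm0.01$ & 1.013\\
\hline
\end{tabular}
\caption{Data of Ref.~\cite{Chopard}. The last column is the two-parameter
estimate discussed in Sec.~\ref{sec:comp}.}
\end{table}

\section{Theoretical approaches}

We shall use the notation
\begin{equation}
\phi(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}},\qquad
\bPhi(x)=\int_x^\infty\phi,\qquad
E(x)=\erf\frac{x}{\sqrt2},\qquad
\Gamma(x)=\frac{x\bPhi(x)}{\phi(x)} .
\end{equation}

\subsection{Nucleation-and-growth and induced sol-coagulation theories}

In both theories the reaction $\nu\bar A+B\to C$ produces a mobile intermediate
$C$. A band nucleates as soon as its concentration $c$ reaches a threshold $c^*$
at an allowed point. From then on the band is a thin sink for $C$, which holds $c$
at the growth threshold $g^*$, with $0\le g^*<c^*$. The bands do not act on the
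electrolytes. The case $g^*=0$ is the perfect sink of Ref.~\cite{Antal}.

In the induced sol-coagulation theory the allowed points are those where
$\bar a\ge a^*$, with $a^*>0$ the critical coagulation concentration. In the
nucleation-and-growth theory $a^*=0$, and every point up to the reaction front is
allowed. Points beyond the front need not be considered. If $c\le c^*$ there
initially, the maximum principle keeps $c$ below $c^*$.

\subsection{Reaction-diffusion equations}

In the gel, $x>0$, the concentrations obey
\begin{align}
\partial_ta&=D_a\partial_x^2a-R_d, &
\partial_ta_+&=D_+\partial_x^2a_++R_d, &
\partial_t\bar a&=D_{\bar a}\partial_x^2\bar a+R_d-\nu R,\label{rdA}\\
\partial_tb&=D_b\partial_x^2b-R, &
\partial_tc&=D_c\partial_x^2c+R .\label{rdB}
\end{align}
Here $R_d=\kappa_1a-\kappa_2a_+\bar a$ with $\kappa_1/\kappa_2=K_d$, and $R$ is the
production rate of $C$. The equation for $c$ holds away from the bands. The gel
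initially contains only $B$, and the reservoir imposes $a+\bar a=a+a_+=a_0$ at
$x=0$. The equations of Ref.~\cite{Chopard} are obtained by writing $\bar a$ for
$a_+$ in $R_d$. As in that paper, electric fields are neglected.

Our model is the fast-reaction form of these equations. Relation (\ref{mass})
holds at every point. The reagents meet at a sharp front $x_f=\sqrt{2D_ft}$,
where their concentrations vanish and their fluxes are in stoichiometric
proportion \cite{GR}. The source of $C$ is then
$R=c_0\dot x_f\,\delta(x-x_f)$ with a constant $c_0$. No further approximation is
made before Sec.~\ref{sec:comp}.

\subsection{Role of dissociation}
\label{sec:diss}

Let $D_a=D_+=D_{\bar a}=D$, with $D_b$ and $D_c$ arbitrary. Put
$\eta=x/\sqrt{4Dt}$ and $\zeta=\erf\eta$, and mark values at the front by the
subscript $f$, so that $D_f=2D\eta_f^2$. The term $R_d$ cancels from the
equations for $a+a_+$ and for $S=a+\bar a$. The first sum diffuses freely
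everywhere and the second diffuses freely behind the front. Hence
\begin{equation}
a+a_+=a_0(1-\zeta),\qquad S=a_0(1-\zeta/\zeta_f)\quad(x<x_f).
\label{sums}
\end{equation}
Ahead of the front,
$b=b_0[1-\bPhi(x/\sqrt{2D_bt})/\bPhi(\sqrt{D_f/D_b})]$. The flux conditions
$D_b\partial_xb=c_0\dot x_f$ and $-D\partial_xS=\nu c_0\dot x_f$ give
\begin{equation}
c_0=\frac{b_0}{\Gamma(\sqrt{D_f/D_b})},\qquad
\frac{a_0\,e^{-\eta_f^2}}{\sqrt\pi\,\erf\eta_f}=\nu c_0\eta_f .
\label{front}
\end{equation}
In the second equation the left side decreases from $\infty$ to $0$. The right
side is positive and increasing, because $\phi/\bPhi$ is. The root $\eta_f$ is
therefore unique. Since $K_d$ does not appear in Eq.~(\ref{front}), {\em a weak
base produces exactly the same source of $C$ as a strong base of the same total
concentration.}

Dissociation does change the free-ion profile. Equation (\ref{sums}) gives
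$a_+=\bar a+b_1\zeta$ with $b_1=a_0(1-\zeta_f)/\zeta_f$. For $D_b=D$ one has
simply $b_1=\nu b_0$. Relation (\ref{mass}) becomes
\begin{equation}
\bar a\,(\bar a+b_1\zeta)=K_d\,[\,a_0-(a_0+b_1)\zeta-\bar a\,],
\end{equation}
and its positive root decreases with $\zeta$. Nucleation is thus allowed for
$x\le x_*(t)=\sqrt{2D_*t}$, where
\begin{equation}
D_*=2D\eta_*^2,\qquad
\erf\eta_*=\frac{K_d\,(a_0-a^*)-a^{*2}}{K_d\,(a_0+b_1)+b_1a^*} .
\label{etastar}
\end{equation}
If the numerator is not positive, no point inside the gel is allowed. For
$a^*=0$ we recover $D_*=D_f$. The term $b_1a^*$ comes from the leftover cations,
and deleting it gives the result for the equations of Ref.~\cite{Chopard}.

The failure of the replacement $a_0\to\bar a_0$ is not special to equal
diffusion constants. Take the equations of Ref.~\cite{Chopard} with arbitrary
$D_a$ and $D_{\bar a}$. Call the smaller one $D_1$ and the larger one $D_2$. Then
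$\partial_tS=\partial_x^2\Psi$, where $\Psi=D_aa+D_{\bar a}\bar a$ is a function
of $S$ with slope ${\cal D}\in[D_1,D_2]$. A scaling solution $\Psi(\xi)$,
$\xi=x/\sqrt{2t}$, obeys $\Psi''+\xi\Psi'/{\cal D}=0$. At $\xi_f=\sqrt{D_f}$ it
satisfies $\Psi=0$ and $\Psi'=-\nu c_0\xi_f$. Two integrations give
\begin{equation}
I(D_2)\le\Psi(0)\le I(D_1),\qquad
I(D)=\nu c_0\xi_f\int_0^{\xi_f}e^{(\xi_f^2-\xi^2)/2D}\,d\xi .
\end{equation}
Now $D_1a_0\le\Psi(0)\le D_2a_0$, and $I$ increases from $0$ to $\infty$ with
$\xi_f$. So $D_f$ and $c_0$ stay between positive bounds that do not depend on
$K_d$. The replacement would instead give $D_f\to0$ as $K_d\to0$.

\subsection{Reduction to a two-parameter problem}

The analysis of the bands uses only the constants $c_0$, $D_f$ and $D_*\le D_f$.
It therefore applies also to other self-similar fronts, such as the ionic fronts
of Ref.~\cite{Unger}.

Choose the unit of time so that $2D_c=1$, and let $\beta_f=\sqrt{D_f/D_c}$.
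Without bands, the equation for $c$ has the scaling solution \cite{KR,HHMO}
\begin{equation}
c_s=c_1\min\left\{1,\frac{\bPhi(x/\sqrt t)}{\bPhi(\beta_f)}\right\},
\qquad c_1=c_0\,\Gamma(\beta_f).
\end{equation}
The value of $c_1$ makes the jump of the flux at $x_f$ equal to $c_0\dot x_f$. We
assume $c_1>c^*$, since otherwise there is no supersaturation. Define
\begin{equation}
v=1-\frac{c_s-c}{c_1-g^*},\qquad
\theta=\frac{c^*-g^*}{c_1-g^*},\qquad
\beta=\sqrt{\frac{D_*}{D_c}} .
\label{params}
\end{equation}
The source cancels in $c_s-c$, so $\partial_tv=\frac12\partial_x^2v$ everywhere
beyond the last band. Since $c_s$ is {\em constant} behind the front, $v=0$ on
each band, and the nucleation condition is $v=\theta$ at a point
$x\le\beta\sqrt t$. The reaction front has dropped out. The two theories are the
same problem with different values of $\beta$.

The model contains no length scale, so the first band must be supplied. We place
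it at $x_0=\beta\sqrt{t_0}$, with any $t_0>0$, and study $x>x_0$. The state at the
birth of band $n$ is the profile $w_n(y)=v(x_n+y\sqrt{t_n},t_n)$, $y>0$. We call a
profile $w$ {\em admissible} if
\begin{equation}
w\ \hbox{is concave},\qquad 1-h\le w\le1,\qquad
h(y)=\frac{\bPhi(\beta+y)}{\bPhi(\beta)} .
\label{adm}
\end{equation}
Such a profile is nondecreasing. We take $w_0$ admissible, which includes the
natural starting conditions. If the first band forms in the undisturbed profile
$c_s$, then $w_0=1$. If $g^*=0$ and $C$ escapes into the reservoir, then
$w_0=E(\beta+y)$. If a zone of continuous precipitation has held $v$ at a value
$\gamma\in[0,\theta]$ along $x_*(t)$, then $w_0=1-(1-\gamma)h$.

\subsection{Formation of the next band}

Suppose that $w=w_n$ is admissible, and rescale so that $t_n=1$ and $x_n=\beta$.
For a later time $t=r^2=e^{2s}$ put
\begin{equation}
\sigma=\sqrt{r^2-1},\qquad \ell=\beta(r-1),\qquad
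m=\frac{\ell}{\sigma}=\beta\sqrt{\tanh\frac s2},\qquad \rho=\frac{r+1}{2}.
\label{defs}
\end{equation}
The method of images gives
\begin{equation}
v(\beta+x,t)=V(x)=\frac1\sigma\int_0^\infty
\left[\phi\Big(\frac{y-x}{\sigma}\Big)-\phi\Big(\frac{y+x}{\sigma}\Big)\right]
w(y)\,dy .
\label{images}
\end{equation}
The edge $x_*$ of the allowed region lies a distance $\ell$ beyond the band. The
value of $v$ there is
\begin{equation}
f(s)=V(\ell)=\int_0^\infty k_s(y)w(y)\,dy
=2\phi(m)\int_0^\infty\sinh(mz)\,e^{-z^2/2}\,w(\sigma z)\,dz ,
\label{f}
\end{equation}
where $k_s$ is the kernel in Eq.~(\ref{images}) at $x=\ell$. Its total weight is
$E(m)$. We also define
\begin{equation}
q(s)=\int_0^\infty k_s(y)h(y)\,dy,\qquad (L_rw)(y)=V(\ell+ry).
\label{qL}
\end{equation}
Thus $L_rw$ is the rescaled profile beyond the edge. By Eq.~(\ref{adm}),
\begin{equation}
E(m)-q(s)\le f(s)\le E(m).
\label{crude}
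\end{equation}
We need three estimates.

{\em (i) Upper bound on $f'$.} $V(x)$ is the mean of $w$ over Brownian paths
started at $x$ and stopped at $0$, with $w(0)=0$. Jensen's inequality gives
$V\le w$. The evolution is an order-preserving semigroup, so $\partial_tv\le0$ at
all later times. Hence $V$ is concave. As $V<1$ and $V(\infty)=1$, it is strictly
increasing. Moreover $V(x)/x$ is nonincreasing in both $x$ and $t$, and therefore
\begin{equation}
\frac{f(s)}{e^s-1}\ \hbox{is nonincreasing},\qquad
\frac{sf'}{f}\le\frac{se^s}{e^s-1}\le e^s .
\label{upper}
\end{equation}

{\em (ii) Lower bound on $f'$.} By Eq.~(\ref{f}), $f/E(m)$ is the average of
$w(\sigma z)$ with a weight proportional to $\sinh(mz)e^{-z^2/2}$. Both $\sigma$
and $m$ increase with $s$. Raising $m$ shifts the weight to larger $z$, because
$\sinh(m_2z)/\sinh(m_1z)$ increases with $z$ when $m_2>m_1$. Thus $f/E(m)$ is
nondecreasing. We use $d\ln m/ds=1/(2\sinh s)$, together with
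$E(m)\le2m\phi(0)$ and $(\sinh s)/s\le\cosh s\le\rho$, to get
\begin{equation}
\frac{sf'}{f}\ge\frac{m\phi(m)}{E(m)}\,\frac{s}{\sinh s}
\ge\frac{e^{-m^2/2}}{2\rho}.
\label{lower}
\end{equation}

{\em (iii) Bound on $q$.} For $x\ge\beta$ one has
$\phi(x+y)\le\phi(x)e^{-\beta y-y^2/2}$, so $h(y)\le e^{-\beta y-y^2/2}$. Also
$\beta\sigma=2\rho m$ and $\rho\sinh(mz)\le\sinh(\rho mz)$. Since the maximum of
$e^{-x}-e^{-3x}$ is $2/\sqrt{27}$,
\begin{equation}
q(s)\le\frac{\phi(m)}{\rho}\int_0^\infty
\big(e^{-\rho mz}-e^{-3\rho mz}\big)e^{-r^2z^2/2}\,dz
\le\frac{e^{-m^2/2}}{\sqrt{27}\,\rho\,r}.
\label{qbound}
\end{equation}

Together these show that, for every admissible $w$ and every $\beta$,
\begin{equation}
q(s)\le\frac1{\sqrt{27}},\qquad
\frac{\sqrt{27}}{2}\,e^sq(s)\le\frac{sf'(s)}{f(s)}\le e^s .
\label{key}
\end{equation}

By Eqs.~(\ref{crude}), (\ref{lower}) and (\ref{qbound}), $f$ increases strictly
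from $0$ to $E(\beta)$. Since $V$ increases with $x$, the threshold is reached
first at the edge $x_*$. A new band therefore appears if and only if
\begin{equation}
\theta<E(\beta).
\label{exist}
\end{equation}
(For $a^*=g^*=0$, the same inequality separates two regimes of the Keller-Rubinow
model \cite{DHO}.) Writing $f_n$ for the function (\ref{f}) built from $w_n$, we
obtain the recursion
\begin{equation}
f_n(T_n)=\theta,\qquad x_{n+1}=e^{T_n}x_n=\beta\sqrt{t_{n+1}},\qquad
w_{n+1}=L_{e^{T_n}}w_n .
\label{recursion}
\end{equation}
Between the two bands $v$ afterwards stays below $\theta$, by the maximum
principle, so nothing else nucleates there.

For any $r>1$ the profile $L_rw$ is again admissible. It is concave and at most
$1$ by (i). For the lower bound, note that
\begin{equation}
v_-(x,t)=1-\bPhi(x/\sqrt t)/\bPhi(\beta)
\end{equation}
solves the diffusion equation. It lies below $v$ at $t=t_n$ and is negative on
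the band for $t>t_n$. Hence $v\ge v_-$, which says $L_rw\ge1-h$.

From now on we assume Eq.~(\ref{exist}). The recursion then continues forever.
By Eq.~(\ref{crude}), the root of $f(T)=\theta$ lies in a fixed interval
$0<T_-\le T\le T_+<\infty$ for every admissible profile.

\subsection{Memory of the earlier bands}

We now express $f_n$ through the past values of $v$ on the curve
$x=\beta\sqrt t$. (A reduction to such a curve was used for a different model in
Ref.~\cite{DO}.) In the variables $z=x/\sqrt t$ and $\tau=\frac12\ln t$, the
diffusion equation is $\partial_\tau v=(\partial_z^2+z\partial_z)v$ and the curve
is $z=\beta$. Band $k$ is born at $\tau_k$, with $\tau_{k+1}-\tau_k=T_k$.

Let $G_n(u)$ be the value of $v$ at $z=\beta$, $\tau=\tau_n-u$, and set $G_n=0$
for $u>\tau_n-\tau_0$. This is a sawtooth with values in $[0,\theta]$. Its teeth
are $f_{n-1},f_{n-2},\dots$ read backwards, and their lengths are
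$T_{n-1},T_{n-2},\dots$.

Let $Z_u$ be the diffusion process with generator $\partial_z^2+z\partial_z$, and
let $H$ be the time at which it first reaches $\beta$. Started from $\beta+y$, it
has $H<\infty$ with probability $h(y)$. The variable $Z_U$ is Gaussian with
variance $e^{2U}-1$, and $\int_0^\infty h\le\sqrt{\pi/2}$. For every starting
point, therefore,
\begin{equation}
{\rm Prob}(U<H<\infty)\le\big\langle h(Z_U-\beta);\,Z_U>\beta\big\rangle
\le\tfrac12\,(e^{2U}-1)^{-1/2}.
\label{tail}
\end{equation}

The difference $v-v_-$ is a bounded solution in the region $z>\beta$,
$\tau>\tau_0$. It equals $v$ at $z=\beta$ and lies between $0$ and $h$ at
$\tau_0$. Representing it as an average over the exit points of $Z$ gives
\[
w_n(y)=1-h(y)+\langle G_n(H);\,H<\infty\rangle+\hbox{remainder},
\]
with a remainder between $0$ and ${\rm Prob}(\tau_n-\tau_0<H<\infty)$. We insert
this in Eq.~(\ref{f}) and find
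\begin{equation}
f_n(s)=E(m)-q(s)+\int_0^\infty M_s(u)\,G_n(u)\,du+\delta_n(s),\qquad
0\le\delta_n(s)\le\int_{\tau_n-\tau_0}^\infty M_s .
\label{memory}
\end{equation}
The memory kernel $M_s$ is the density of $H$ when the starting point $\beta+y$
has the weight $k_s(y)$. For every integer $J\ge1$, Eq.~(\ref{tail}) gives
\begin{equation}
\int_0^\infty M_s=q(s),\qquad
\int_{JT_-}^\infty M_s\le\frac{\epsilon_J}{2},\qquad
\epsilon_J=(e^{2JT_-}-1)^{-1/2}.
\label{Mtail}
\end{equation}

We claim that {\em $M_s(u)$ decreases with $u$.} This is a case of a known
property of excursions of one-dimensional diffusions \cite{Knight}, and a direct
proof is short. Start $Z$ at $\beta$ and absorb it on the last band, which lies at
$z=\beta e^{u-s}$ for $0<u\le s$. Its density $P(z,u)$ satisfies
$P(\beta+y,s)=k_s(y)$. After time $s$, absorb it at $z=\beta$. The absorbed flux
is then $M_s(u)=\partial_zP(\beta,s+u)$.

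For $z>\beta$ we have $\partial_uP=\partial_z^2P-\partial_z(zP)$. Hence
$\chi=e^{-z^2/4}P$ obeys $\partial_u\chi=-{\cal H}\chi$ with
${\cal H}=-\partial_z^2+z^2/4+1/2$. Let $\chi_j$ be the orthonormal
eigenfunctions of ${\cal H}$ on $z>\beta$ with $\chi_j(\beta)=0$, and let
$\lambda_j>0$ be the eigenvalues. The coefficients
$\gamma_j=\int_\beta^\infty\chi\chi_j\,dz$ vanish as $u\to0$, because $P$
concentrates at $\beta$. Integration by parts gives
$\dot\gamma_j=-\lambda_j\gamma_j+\chi_j'(\beta)\chi(\beta,u)$, where the last term
is zero for $u>s$. Solving and summing, we get
\begin{equation}
M_s(u)=\sum_j\chi_j'(\beta)^2\,e^{-\lambda_ju}
\int_0^sP(\beta,u')\,e^{-\lambda_j(s-u')}\,du' .
\end{equation}
All the coefficients are nonnegative, which proves the claim. In particular,
$\int_0^\infty u|M_s'(u)|\,du=q(s)$.

\subsection{Proof of the spacing law}
\label{sec:proof}

Take two solutions of Eq.~(\ref{recursion}) with the same $\theta$ and $\beta$,
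and mark the second by a tilde. The two may coincide. We measure how much their
late teeth differ in length and in shape by
\begin{equation}
\Delta_n^T=\theta\sup_{i,j\ge n}\Big|\ln\frac{T_i}{\tilde T_j}\Big|,\qquad
\Delta_n^f=\sup_{i,j\ge n}\ \sup_{0<\alpha\le1}
\big|f_i(\alpha T_i)-\tilde f_j(\alpha\tilde T_j)\big| .
\end{equation}
The sum $N_n=\Delta_n^T+\Delta_n^f$ is finite and nonincreasing in $n$. Fix
$J\ge1$ and $i,j\ge n+J$.

{\em Step 1: similar histories give similar functions $f$.} Let $\psi(u)$ be the
increasing piecewise linear map that takes the first $J$ teeth of $G_i$ onto those
of $\tilde G_j$ and has slope $1$ afterwards. Then
$|\ln\psi'|\le\delta=\Delta_n^T/\theta$. For $0\le\mu\le1$ define $\psi_\mu$ by
$\psi_\mu(0)=0$ and $\psi_\mu'=(\psi')^\mu$, and put
$M^{(\mu)}=M_s(\psi_\mu)\,\psi_\mu'$. Each $M^{(\mu)}$ has integral $q(s)$. We
have $|\partial_\mu\psi_\mu'|\le\delta\psi_\mu'$ and
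$|\partial_\mu\psi_\mu|\le\delta\psi_\mu$. Changing the variable to
$x=\psi_\mu(u)$ gives
\begin{equation}
\int_0^\infty|\partial_\mu M^{(\mu)}|\,du
\le\delta\int_0^\infty\big[M_s(x)+x|M_s'(x)|\big]\,dx=2\delta\,q(s).
\label{warp}
\end{equation}
Because $M^{(0)}$ and $M^{(1)}$ have equal integrals,
\begin{equation}
\int M_s\tilde G_j-\int M_sG_i
=\int M^{(1)}\,\big[\tilde G_j(\psi)-G_i\big]
+\int\big[M^{(1)}-M^{(0)}\big]\Big(G_i-\frac\theta2\Big).
\end{equation}
In the first integral on the right, the bracket is bounded by $\Delta_n^f$ on the
first $J$ teeth and by $1$ beyond them. By Eq.~(\ref{Mtail}), the modulus of this
integral is at most $\Delta_n^fq+\epsilon_J/2$. By Eq.~(\ref{warp}), the modulus
of the second is at most $(\theta/2)\,2\delta q=\Delta_n^Tq$. The two remainders in
Eq.~(\ref{memory}) both lie in $[0,\epsilon_J/2]$. Hence, for all $s>0$,
\begin{equation}
|f_i(s)-\tilde f_j(s)|\le N_n\,q(s)+\epsilon_J .
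\label{step1}
\end{equation}

{\em Step 2: similar functions $f$ give similar teeth.} Let $q_->0$ be the
minimum of $q$ on $[T_-,T_+]$, and put $N'=N_n+\epsilon_J/q_-$. The right side of
Eq.~(\ref{step1}) is at most $N'q(s)$ on that interval, and at most
$N'/\sqrt{27}$ for all $s$.

The profiles $(1-\mu)w_i+\mu\tilde w_j$ are admissible. So Eq.~(\ref{key})
applies to $f^{(\mu)}=(1-\mu)f_i+\mu\tilde f_j$, and the root $T(\mu)$ of
$f^{(\mu)}(T)=\theta$ lies in $[T_-,T_+]$. Implicit differentiation and the lower
bound in Eq.~(\ref{key}) give
\begin{equation}
\Big|\frac{d\ln T}{d\mu}\Big|
=\frac{|\tilde f_j(T)-f_i(T)|}{T\,\partial_sf^{(\mu)}(T)}
\le\frac{2e^{-T}N'}{\sqrt{27}\,\theta}.
\label{dT}
\end{equation}
The upper bound in Eq.~(\ref{key}) gives $s\,\partial_sf^{(\mu)}\le\theta e^T$
for $s\le T$. Therefore
\begin{equation}
\Big|\frac{d}{d\mu}f^{(\mu)}(\alpha T)\Big|
\le\frac{N'}{\sqrt{27}}+\theta e^T\Big|\frac{d\ln T}{d\mu}\Big|
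\le\frac{3N'}{\sqrt{27}} .
\label{df}
\end{equation}

{\em Step 3: contraction.} We integrate Eqs.~(\ref{dT}) and (\ref{df}) over $\mu$
and take the supremum over $i$ and $j$. This gives
$\Delta^T_{n+J}\le2N'/\sqrt{27}$ and $\Delta^f_{n+J}\le3N'/\sqrt{27}$, so
\begin{equation}
N_{n+J}\le\kappa\Big(N_n+\frac{\epsilon_J}{q_-}\Big),\qquad
\kappa=\frac{5}{\sqrt{27}}<1 .
\label{contraction}
\end{equation}
The constant $\kappa$ is the same for all $\theta$ and $\beta$. Applying
Eq.~(\ref{contraction}) $J$ times yields
$N_{J^2}\le\kappa^JN_0+\epsilon_J/[(1-\kappa)q_-]$. Hence
$N_n\le C_1e^{-C_2\sqrt n}$ with positive constants $C_1$ and $C_2$.

If the two solutions coincide, this shows that $T_n$ converges to a limit, which
we call $\ln(1+p)$, and that the deviations from the limit are summable. Thus
$x_n/(1+p)^n$ tends to a positive constant $Q$, which is the spacing law
(\ref{spacing}). If the two solutions differ, it shows that $p$ does not depend
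on the initial profile.

\subsection{The spacing coefficient}

To identify $p$, fix $r>1$ and place sinks at the times $t_k=r^{2k}$ and
positions $\beta r^k$. The map $L_r$ preserves order and admissibility. So
$L_r^k1$ decreases with $k$, while $L_r^k(1-h)$ increases. Their difference is at
most the result of letting $h$ diffuse without sinks, which is bounded by
$\frac12(r^{2k}-1)^{-1/2}$ as in Eq.~(\ref{tail}). Both sequences therefore
converge uniformly to an admissible fixed point $w_\infty$ of $L_r$. Define
\begin{equation}
F(r,\beta)=\lim_{k\to\infty}(L_r^k1)(0),\qquad
0\le(L_r^k1)(0)-F(r,\beta)\le\tfrac12(r^{2k}-1)^{-1/2}.
\label{F}
\end{equation}
The $k$-th term is an explicit $k$-fold Gaussian integral. The limit is the
probability that a Brownian path, run backwards in time from the birth point of a
band, avoids all the earlier bands of a geometric pattern with ratio $r$.

The error bound makes $F$ continuous. By Eq.~(\ref{crude}), $F$ lies strictly
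between $0$ and $E(\beta)$, and it tends to these values as $r\to1$ and
$r\to\infty$. So $F(r,\beta)=\theta$ has a root. For any root $r$, the choice
$w_0=w_\infty$ gives $T_n=\ln r$ for all $n$. By Sec.~\ref{sec:proof}, every root
then equals $1+p$. The root is thus unique for each $\theta$, and $F$ is strictly
increasing in $r$.

At fixed $r$, the parameter $\beta$ enters $L_r$ only through $\ell$. Since $V$
is increasing, induction shows that $L_r^k1$, and hence $w_\infty$, is
nondecreasing in $\beta$. One more application of $L_r$, with $V$ strictly
increasing, shows that $F$ is strictly increasing in $\beta$. We have proved the
main result.

\begin{quote}
{\em In both theories, for any admissible initial profile, no band follows the
first one if $\theta\ge E(\beta)$. If $\theta<E(\beta)$, there are infinitely
many bands, $x_n=\sqrt{2D_*t_n}$, and $x_n/(1+p)^n$ tends to a positive constant.
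The spacing coefficient is the unique solution of
\begin{equation}
F\Big(1+p,\sqrt{D_*/D_c}\Big)
=\frac{c^*-g^*}{c_0\,\Gamma(\sqrt{D_f/D_c})-g^*}.
\label{main}
\end{equation}
It is continuous, strictly increasing in $\theta$, and strictly decreasing in
$\beta$.}
\end{quote}

Equation (\ref{main}) can be bracketed by single integrals. Apply
Eq.~(\ref{memory}) to the geometric pattern at $s=T=\ln(1+p)$ and let
$n\to\infty$. This gives $\theta=E(m)-q+\int M_TG$, with $G$ a periodic sawtooth.
The integral is at most $\theta q$. On each tooth both $M_T$ and $G$ decrease, so
by Chebyshev's integral inequality it is at least $q$ times the mean of $G$.
Equation (\ref{upper}) gives $f(s)\ge\theta(e^s-1)/p$ for $s\le T$, so this mean
is at least $\omega\theta$, where $\omega=1/T-1/p$. Hence
\begin{equation}
\frac{E(m)-q}{1-\omega q}\le\theta\le\frac{E(m)-q}{1-q},\qquad
m^2=\frac{D_*}{D_c}\,\frac{p}{2+p},\qquad q=q(T).
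\label{bounds}
\end{equation}
The ratio of the two bounds is $1+(1-\omega)q/(1-q)$. We have
$1-\omega\le\frac12+\frac T{12}\le\frac r2$, so by Eq.~(\ref{qbound}) the ratio
is at most $1+1/(2\sqrt{27}-2)<1.12$. The bounds on $\theta$ thus agree to within
$12\%$ for all parameter values. Their ratio tends to $1$ in the following two
limits.

{\em Small threshold.} Let $\theta\to0$ at fixed $\beta$, so that $p\to0$. Then
$q\le E(m)=O(\sqrt p)$. In $E(m)-q=\int k_T(1-h)$ we use
$1-h(y)=\beta y/\Gamma(\beta)+O(y^2)$, together with $\int k_Ty\,dy=\ell=\beta p$
and $\int k_Ty^2dy=O(\ell\sigma)$. Equation (\ref{bounds}) gives
\begin{equation}
p=\frac{D_c}{D_*}\,\Gamma(\beta)\,\theta\,\big[1+O(\sqrt\theta)\big].
\label{small}
\end{equation}
For $a^*=g^*=0$ this is $p\simeq D_cc^*/(D_fc_0)$, which confirms the leading
term of Eq.~(25) of Ref.~\cite{Antal}. For induced sol-coagulation, Eq.~(37) of
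that paper has $p\propto(c^*/c_0)^2$, whereas Eq.~(\ref{small}) is linear. The
quadratic estimate treats the last band as a sink in an undepleted medium. It
misses the depletion by the earlier bands, which dominates at small $\theta$.
Equation (\ref{main}) also supplies the crossover asked for in
Ref.~\cite{Antal}, since $D_*\to D_f$ as $a^*\to0$.

{\em Limit of band formation.} Define $\beta_c$ by $E(\beta_c)=\theta$, and let
$\beta$ decrease to $\beta_c$. Since $m\ge\beta_c$, we have $r\to\infty$. Then
$q=O(r^{-2})$ by Eq.~(\ref{qbound}), so $m=\beta_c+O(r^{-2})$. On the other hand,
$m=\beta-\beta/r+O(r^{-2})$. Therefore
\begin{equation}
p\simeq\frac{\beta_c}{\beta-\beta_c}.
\label{large}
\end{equation}

\subsection{Dependence on the dissociation constant}

We now combine Eq.~(\ref{main}) with Eqs.~(\ref{front}) and (\ref{etastar}),
which hold for $D_a=D_+=D_{\bar a}=D$. The parameter $\theta$ does not contain
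$K_d$, and the whole dependence is given by
\begin{equation}
F\left(1+p,\ \sqrt{\frac{2D}{D_c}}\;
\erf^{-1}\frac{K_d\,(a_0-a^*)-a^{*2}}{K_d\,(a_0+b_1)+b_1a^*}\right)=\theta .
\label{final}
\end{equation}

In the nucleation-and-growth theory $a^*=0$ and $K_d$ cancels. {\em The spacing
coefficient is exactly that of a strong base.}

In the induced sol-coagulation theory the fraction in Eq.~(\ref{final}) increases
with $K_d$. So $p$ {\em decreases strictly with} $K_d$, towards a positive
strong-base value. With $\zeta_c=E(\beta_c\sqrt{D_c/D})$, condition (\ref{exist})
becomes
\begin{equation}
K_d>K_c=\frac{a^*\,(a^*+b_1\zeta_c)}{a_0-a^*-(a_0+b_1)\zeta_c}.
\label{Kc}
\end{equation}
If the denominator is not positive, no base gives a pattern. Otherwise
Eq.~(\ref{large}) shows that $p$ diverges as $(K_d-K_c)^{-1}$.

Neither behavior has the form (\ref{old}) with $Q_2>0$. This remains true when
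the term $b_1a^*$ is deleted, that is, for the equations of Ref.~\cite{Chopard}
themselves. Varying $K_d$ at fixed $a_0$ and $b_0$ therefore distinguishes the two
theories, contrary to the conclusion of that paper.

\subsection{Comparison between experiments and theory}
\label{sec:comp}

Suppose, as in Ref.~\cite{Chopard}, that changing the base changes only $K_d$,
and take the diffusion constants of the electrolytes to be equal. The strong
variation in Table~I then excludes the nucleation-and-growth theory. Its sign is
the one required by induced sol-coagulation.

For a rough quantitative comparison, we write the definition of $m$ as
\begin{equation}
\frac{p}{2+p}=\frac{\Lambda}{\eta_*^2},\qquad \Lambda=\frac{m^2D_c}{2D},
\label{fit}
\end{equation}
and treat $\Lambda$ as a constant. This is an approximation. It becomes exact as
$\theta\to1$, where Eqs.~(\ref{crude}) and (\ref{qbound}) give $m/\beta_c\to1$.
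We take $\eta_*$ from Eq.~(\ref{etastar}) with $a_0=7e_0$ and
$b_1=\nu b_0=0.1\,e_0$. The values $a^*=0.015\,e_0$ and $\Lambda=0.0185$, adjusted
by hand, give the last column of Table~I.

The five amines and $NaOH$ are reproduced to within $1.4$ times the quoted
errors. Ammonia is not: with these parameters it would give no bands, whereas a
widely spaced pattern is observed. The comparison is therefore only an
illustration. The common diffusion constant, or the common threshold $a^*$, may
well be inadequate for that base.

Equation (\ref{old}) does not fit all the data within their errors either. With
$Q_1\ge1$, it requires $p\,10^{-pK_b/2}$ to be nonincreasing in $pK_b$. In units
of $10^{-3}$, the measured values are $1.56\pm0.15$ for piperidine,
$2.19\pm0.10$ for i-propylamine and $3.2\pm0.2$ for ammonia.

The theory offers a more direct test. The constant $D_*=x_n^2/2t_n$ can be
measured from the times at which the bands appear. For bases of equal mobility,
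Eq.~(\ref{etastar}) predicts that $D_*$ falls with increasing $pK_b$, while
Eq.~(\ref{front}) predicts that the motion of the reaction front does not change.

\section{Summary}

With fast reactions and thin absorbing bands, the nucleation-and-growth and the
induced sol-coagulation theories reduce to one problem with two parameters. We
have proved the spacing law for this problem in the whole range where bands form,
and we have determined the spacing coefficient exactly, Eq.~(\ref{main}). When
the molecule and its ions have the same mobility, dissociation leaves the source
of the intermediate unchanged and only moves the boundary of the region where it
can coagulate. The resulting law (\ref{final}) replaces Eq.~(\ref{old}) and
separates the two theories.

The analysis does not cover finite precipitation rates, bands of finite width,
or the ion-product and spinodal theories. A quantitative account of the ammonia
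pattern remains open.

\end{document}
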